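\documentclass[onecolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\htp}{^{\sf H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Id}{{\bf I}}
\newcommand{\Dm}{{\bf D}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Sm}{{\bf S}}
\newcommand{\Vm}{{\bf V}}
\newcommand{\Zm}{{\bf Z}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\Ic}{{\cal I}}
\newcommand{\Ib}{\overline{{\cal I}}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\tb}{\overline{\tau}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\CN}{{\cal CN}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Optimal Channel Training in Uplink Network MIMO Systems with an Arbitrary Variance Profile}
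\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the choice of the training length in a network MIMO uplink with $K$ user terminals, arbitrary path losses and limited backhaul. Hoydis, Kobayashi and Debbah showed that a deterministic equivalent of the net rate asymptotically predicts the optimal training length if the variance profile is doubly regular. They conjectured that the underlying concavity property holds for every profile. We disprove this conjecture and give a convergence theorem which needs neither regularity nor concavity. Let $\gamma\le 1/10$ be the largest signal-to-noise ratio of a single link, so that $\gamma=O(1/K)$ in the large system limit. For every profile and all dimensions, the optimal training length at coherence time $T$ lies between the predictions for the coherence times $T(1\pm O(\gamma^2))$, with explicit absolute constants. The prediction error is $O(\gamma^2T)$ on average over coherence times up to $T$. The same bound holds without averaging if $T$ is moderate, if the profile is regular, or if the received powers are moderate, and its order is optimal. In general it cannot hold at every $T$, since the optimal training length can jump by any multiple of $K$. The main tool is a dimension-free bound on the relative error of the gradient of the deterministic equivalent.
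\end{abstract}
\begin{IEEEkeywords}
Network MIMO, channel estimation, training length, deterministic equivalent, variance profile, random matrix theory.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{J}{oint} processing of the signals received by several base stations (BSs) requires a central station (CS) to learn the channels of all user terminals (UTs). The pilots needed for this purpose compete with data for the $T$ channel uses of a coherence block. For a point-to-point MIMO link with identically distributed coefficients, the resulting tradeoff was analyzed in \cite{hassibi}. In a cellular network every link has its own path loss, and the achievable rate is no longer governed by a single effective signal-to-noise ratio (SNR).

Hoydis, Kobayashi and Debbah \cite{hkd} approached this problem by replacing the ergodic rate $R(\tau)$ at training length $\tau$ with the deterministic equivalent $\Rb(\tau)$ of \cite{hln07}. Let $\tau^*$ and $\tb^*$ maximize the corresponding net rates. Their main result \cite[Theorem 4]{hkd} states that the two maxima agree in the large system limit. It also states that $\tau^*-\tb^*\to0$ if the effective variance profile is square and doubly regular, i.e., all its row and column sums are equal. No speed of convergence is given, and the dependence on $T$ is not tracked, although orthogonal pilots require $T\ge K$. Regularity enters through the concavity of $\Rb$, which is conjectured in \cite[Remark III.1]{hkd} to hold for all profiles. Later works optimize the training in related uplink models \cite{lu,yuan,liu}. To our knowledge, neither the conjecture nor the convergence of the optimizers for general profiles has been settled.

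The accuracy of deterministic equivalents is better understood. For Gaussian channels with a nondegenerate profile, the bias theorem of \cite{hln08} gives $R-\Rb=o(1/K)$. The order $O(1/K^2)$ was obtained for separable profiles in \cite{hklnp}. Such estimates were used to optimize the input covariance of Rician and frequency-selective channels in \cite{dumont,dupuy}. For arbitrary profiles, \cite{bigot} approximates the expected resolvent with error $O(K^{-3/2})$, and \cite{bbvh} provides non-asymptotic bounds for general Gaussian matrices. These are bounds on absolute errors. To locate an optimizer uniformly in $T$, we need the \emph{relative} error of the \emph{derivative} of the rate, which can itself be arbitrarily small.

In this paper, we keep the model of \cite{hkd} and allow any variance profile. Our contributions are as follows.
\begin{itemize}
\item We prove $|\log(R'/\Rb')|\le25\gamma^2$ whenever the largest per-link SNR $\gamma$ is at most $1/10$. Nothing is assumed about the dimensions or the total received power (Theorems~\ref{th:de} and \ref{th:der}).
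\item We give explicit conditions for the concavity of $\Rb$ that do not involve regularity (Theorem~\ref{th:conc}), and we show that the conjecture of \cite{hkd} is false, even on the range $\tau\ge K$ (Theorem~\ref{th:gap}).
\item Our main result is a non-asymptotic comparison of $\tau^*$ and $\tb^*$ for every profile (Theorem~\ref{th:conv}). For fixed $T$ it gives $\tau^*-\tb^*=O(1/K^2)$ without regularity. It also covers coherence times that grow with $K$ (Theorem~\ref{th:large}).
\end{itemize}

Several of our tools are known. Integration by parts and the Poincar\'e--Nash inequality are used as in \cite{hklnp}; what is added here is that all estimates are kept in relative form and closed by a maximum principle. The variational formula of Lemma~\ref{lem:var} is of a type familiar from matrix scaling \cite{barvinok} and from determinants of matrix semicircular elements \cite{mai,kargin}. The comparison of optimizers is a single-crossing argument in the spirit of \cite{milgrom}.

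Section~\ref{sec:model} recalls the model, and Section~\ref{sec:rate} states the results. Section~\ref{sec:ex} contains two examples and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\textit{Notations:} Vectors and matrices are set in boldface, and $(\cdot)\htp$ is the conjugate transpose. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a random variable $X$, we write $\mathring X=X-\E X$ and $\|X\|_r=(\E|X|^r)^{1/r}$. Primes denote derivatives, logarithms are natural, and $\ii=\sqrt{-1}$.

\section{System Model}\label{sec:model}
The model is that of \cite[Section II]{hkd}.

\subsection{Channel Model}
There are $K$ single-antenna UTs and $B$ BSs with $M$ antennas each, and we set $N=BM$. Every UT spreads its power $P$ evenly over $L$ statistically identical sub-carriers. On each sub-carrier, the channel from UT $j$ to antenna $i$ is $\CN(0,v_{ij})$, independently over $i$ and $j$, and stays constant for $T$ channel uses. The thermal noise has unit variance. The profile $\Vm=(v_{ij})$ is any nonzero matrix with nonnegative entries.

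\subsection{Compression at the BSs}
A backhaul capacity of $C$ bits per channel use and BS results in quantization noise of variance
\begin{align}
\sigma_i^2=\frac1\xi\Big(1+\frac PL\sum_{j}v_{ij}\Big),\qquad \xi=2^{\frac{C}{ML}}-1,
\end{align}
at antenna $i$. We collect the per-link SNRs in a matrix $\Gm=(g_{ij})$ and define
\begin{align}
g_{ij}=\frac PL\frac{v_{ij}}{1+\sigma_i^2},\qquad \gamma=\max_{i,j}g_{ij},\qquad
\Gamma_r=\max_i\sum_jg_{ij},\qquad \Gamma_c=\max_j\sum_ig_{ij}.
\end{align}
Note that $\Gamma_r<\xi$. Conversely, any nonnegative $\Gm$ with $\Gamma_r<\xi$ is produced by the profile
\begin{align}\label{eq:realize}
v_{ij}=\frac LP\,\frac{(1+\xi)\,g_{ij}}{\xi-\sum_lg_{il}}.
\end{align}
In the large system limit of \cite{hkd}, $N$ and $L$ are of the order of $K$ and $P$ is fixed, so a bounded profile has $\gamma=O(1/K)$. Since $g_{ij}\le\xi v_{ij}/\sum_lv_{il}$, the same is true for any $L$ and $P$ if $\xi$ is bounded and the $v_{ij}$ lie between two positive constants.

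\subsection{Channel Training}
The CS forms minimum mean square error estimates from orthogonal pilots of length $\tau$. In the normalization of $\Gm$, the estimation error has variance
\begin{align}
\gt_{ij}(\tau)=\frac{g_{ij}}{1+\tau g_{ij}}
\end{align}
and the estimate has variance $g_{ij}-\gt_{ij}(\tau)$.

\subsection{Data Transmission}
During the remaining $T-\tau$ channel uses, the estimation error is treated as Gaussian noise. After noise whitening, the effective channel has independent $\CN(0,s_{ij}(\tau))$ entries, where
\begin{align}\label{eq:s}
s_{ij}(\tau)=\frac{g_{ij}-\gt_{ij}(\tau)}{k_i(\tau)},\qquad k_i(\tau)=1+\sum_{l}\gt_{il}(\tau).
\end{align}
The matrix $\Sm(\tau)=(s_{ij}(\tau))$ equals $\frac PL\overline{\Vm}(\tau)$ in the notation of \cite{hkd}. Clearly $0\le s_{ij}(\tau)\le g_{ij}$.

\section{Net Ergodic Achievable Rate}\label{sec:rate}
For a nonnegative $N\times K$ matrix $\Sm$, let $\Hm$ have independent $\CN(0,s_{ij})$ entries and put
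\begin{align}
\Ic(\Sm)=\E\log\det\left(\Id_N+\Hm\Hm\htp\right).
\end{align}
The ergodic achievable rate and the net rate are
\begin{align}
R(\tau)=\frac1N\Ic(\Sm(\tau)),\qquad R_\text{net}(\tau)=\Big(1-\frac\tau T\Big)R(\tau).
\end{align}

\subsection{Deterministic Equivalent}
Let $\psi(x)=x-1-\log x$. For vectors $\xv,\yv$ with positive entries, define
\begin{align}\label{eq:var}
\Phi(\Sm,\xv,\yv)=\sum_{i,j}s_{ij}x_iy_j+\sum_i\psi(x_i)+\sum_j\psi(y_j),\qquad
\Ib(\Sm)=\min_{\xv,\yv}\Phi(\Sm,\xv,\yv).
\end{align}

\begin{lemma}\label{lem:var}
The minimum in \eqref{eq:var} is attained at the unique positive solution of
\begin{align}\label{eq:fp}
\frac1{x_i}=1+\sum_js_{ij}y_j,\qquad \frac1{y_j}=1+\sum_is_{ij}x_i.
\end{align}
This solution is smooth in $\Sm$, we have $\partial\Ib/\partial s_{ij}=x_iy_j$, and
\begin{align}\label{eq:closed}
\Ib(\Sm)=-\sum_i\log x_i-\sum_j\log y_j-\sum_j(1-y_j).
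\end{align}
\end{lemma}
\begin{IEEEproof}
In the variables $\log x_i,\log y_j$, the function $\Phi$ is coercive and has a positive definite Hessian. Its critical point equations are \eqref{eq:fp}. Smoothness follows from the implicit function theorem, and the derivative from stationarity. Finally, \eqref{eq:fp} gives $\sum_{i,j}s_{ij}x_iy_j=\sum_i(1-x_i)=\sum_j(1-y_j)$, which yields \eqref{eq:closed}.
\end{IEEEproof}

We set $\Rb(\tau)=\frac1N\Ib(\Sm(\tau))$ and $\Rb_\text{net}(\tau)=(1-\tau/T)\Rb(\tau)$. By \eqref{eq:fp} and \eqref{eq:closed}, this is the approximation of \cite[Theorem 1]{hkd}, whose matrix ${\bf T}_P$ equals $\frac{KP}L\diag(x_1,\dots,x_N)$. From now on, $\xv,\yv$ denote the solution of \eqref{eq:fp}, and
\begin{align}
\epsilon=25\gamma^2.
\end{align}

\begin{theorem}[Deterministic Equivalent]\label{th:de}
Let $\Sm$ be a matrix of any size with entries in $[0,\gamma]$, where $\gamma\le1/10$. Then, for all $i,j$,
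\begin{align}
e^{-\epsilon}\,\frac{\partial\Ib}{\partial s_{ij}}\le\frac{\partial\Ic}{\partial s_{ij}}\le e^{\epsilon}\,\frac{\partial\Ib}{\partial s_{ij}}.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:de}.
\end{IEEEproof}

The row and column sums of $\Sm$ may be arbitrarily large or small in this statement.

\subsection{Optimization of the training length $\tau$}
We maximize the net rates over $\tau\in[\tau_0,T]$, where $0\le\tau_0<T$ and both $\tau$ and $T$ are real. Pilot orthogonality corresponds to $\tau_0=K$, while \cite[Theorem 4]{hkd} takes $\tau_0=0$. We write $\tau^*=\tau^*(T)$ and $\tb^*=\tb^*(T)$ for \emph{any} maximizers of $R_\text{net}$ and $\Rb_\text{net}$.

We first differentiate the effective profile. Put
\begin{align}
p_{ij}=\frac{\gt_{ij}}{k_i},\qquad \alpha_i=\sum_jp_{ij}\gt_{ij},\qquad \beta_i=\sum_jp_{ij}\gt_{ij}^2.
\end{align}
From $\gt_{ij}'=-\gt_{ij}^2$ we get $k_i'=-\alpha_ik_i$ and $\alpha_i'=\alpha_i^2-2\beta_i$. Hence
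\begin{align}
s_{ij}'&=p_{ij}\gt_{ij}+\alpha_is_{ij}\ \ge0,\label{eq:s1}\\
s_{ij}''&=2p_{ij}\gt_{ij}(\alpha_i-\gt_{ij})-2(\beta_i-\alpha_i^2)s_{ij}.\label{eq:s2}
\end{align}
Lemma~\ref{lem:var} then gives the following form of \cite[Theorem 2]{hkd}:
\begin{align}\label{eq:R1}
N\Rb'(\tau)=\sum_{i,j}s_{ij}'x_iy_j=\sum_{i,j}p_{ij}\gt_{ij}\,(1-x_i+x_iy_j)>0.
\end{align}

\begin{theorem}[Derivative]\label{th:der}
If $\gamma\le1/10$, then for all $\tau>0$
\begin{align}
e^{-\epsilon}\le\frac{R'(\tau)}{\Rb'(\tau)}\le e^\epsilon,\qquad e^{-\epsilon}\le\frac{R(\tau)}{\Rb(\tau)}\le e^\epsilon.
\end{align}
\end{theorem}
\begin{IEEEproof}
Multiply the inequalities of Theorem~\ref{th:de} by $s'_{ij}\ge0$ and sum over $i,j$. Then integrate, using $R(0)=\Rb(0)=0$.
\end{IEEEproof}

By \eqref{eq:s2}, the effective gain of a weak link can be \emph{convex} in $\tau$. Training improves the estimate of this link and, at the same time, reduces the noise caused by the estimation errors of stronger links. Whether this affects the sum rate depends on how unequal the UTs are, which we measure by
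\begin{align}
\chi(\tau)=\frac{y_{\max}+y_{\min}}{2\sqrt{y_{\max}\,y_{\min}}}\ \ge1,\qquad y_{\max}=\max_jy_j,\quad y_{\min}=\min_jy_j.
\end{align}

\begin{theorem}[Concavity]\label{th:conc}
The following holds for every profile and every $\tau>0$.
\begin{itemize}
\item[(i)] $\Rb''(\tau)\le2\gamma\,\Rb'(\tau)$. If $\tau\ge K$, then also $\Rb''(\tau)\le\frac{6-4\sqrt2}{K}\,\Rb'(\tau)$.
\item[(ii)] $\Rb''(\tau)<0$ whenever
\begin{align}\label{eq:crit}
(\chi(\tau)-1)\min\{K/\tau,\ \Gamma_r\}\le1.
\end{align}
Each of the following conditions implies \eqref{eq:crit}:
\begin{itemize}
\item[(a)] the row sums of $\Sm(\tau)$ are equal and its column sums are equal, where $N\ne K$ is allowed;
\item[(b)] $\Gamma_r\le3$ and $\Gamma_c\le3$;
\item[(c)] $\tau\ge K$ and $\Gamma_c\le6+4\sqrt3\approx12.9$;
\item[(d)] $\tau\ge\frac K2\sqrt{\Gamma_c}$.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
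See Appendix~\ref{app:conc}.
\end{IEEEproof}

\begin{remark}
Case (a) with $N=K$ is \cite[Theorem 3]{hkd}. The proof given there treats a product of two positive increasing concave functions as concave, which fails for $\tau\cdot\tau$. Our argument confirms the statement without this step.
\end{remark}

The next theorem shows that some condition is necessary.

\begin{theorem}[Counterexample]\label{th:gap}
Let $1<\rho_1<\rho_2$, and take $\tau_0=0$ or $\tau_0=K$. There is a sequence of systems with $K=L\to\infty$, with $N/K$, $P$ and $\xi$ constant and with uniformly bounded $v_{ij}$, such that:
\begin{itemize}
\item[(i)] Neither $\Rb$ nor $R$ is concave on $[K,\infty)$.
\item[(ii)] There is no $T$ for which $\tau^*$ or $\tb^*$ lies in $[\rho_1K,\rho_2K]$.
\item[(iii)] For $T=\omega K$, with a constant $\omega$, the function $\Rb_\text{net}$ has one global maximizer below $\rho_1K$ and another above $\rho_2K$. For any $\tau^*$, one of them therefore satisfies $|\tau^*-\tb^*|>(\rho_2-\rho_1)K$.
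\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

The optimal training length can thus jump as a function of $T$, and a theorem valid for all profiles has to allow for this. We do so by perturbing the coherence time. Define
\begin{align}
T_\pm=\tau_0+e^{\pm2\epsilon}(T-\tau_0).
\end{align}
For $\gamma\le1/10$ we have $2\epsilon\le1/2$, and hence $T-T_-\le T_+-T\le65\gamma^2(T-\tau_0)$. We can now state the main result.

\begin{theorem}[Convergence]\label{th:conv}
Let $\gamma\le1/10$. For all $N$ and $K$, every profile, every $T>\tau_0$ and every choice of the maximizers, the following holds.
\begin{itemize}
\item[(i)] The optimal net rates satisfy
\begin{align}
e^{-\epsilon}\le\frac{R_\text{net}(\tau^*)}{\Rb_\text{net}(\tb^*)}\le e^\epsilon,\qquad R_\text{net}(\tb^*)\ge e^{-2\epsilon}R_\text{net}(\tau^*).
\end{align}
\item[(ii)] The functions $\tau^*(\cdot)$ and $\tb^*(\cdot)$ are nondecreasing, and
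\begin{align}\label{eq:sandwich}
\tb^*(T_-)\le\tau^*(T)\le\tb^*(T_+).
\end{align}
\item[(iii)] The average error satisfies
\begin{align}
\frac1{T-\tau_0}\int_{\tau_0}^T|\tau^*(t)-\tb^*(t)|\,dt\le50\gamma^2\max\{\tau^*(T),\tb^*(T)\}.
\end{align}
\item[(iv)] Suppose that $\Rb''\le\kappa\Rb'$ on $(\tau_0,T)$ for some $\kappa\ge0$, and that $\mu=2-\kappa(T_+-\tau_0)>0$. Then $\tb^*$ is unique and
\begin{align}\label{eq:point}
|\tau^*-\tb^*|\le\frac{65}{\mu}\,\gamma^2\,(T-\tau_0).
\end{align}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

By \eqref{eq:sandwich}, using $\Rb$ in place of $R$ is no worse than slightly misjudging the coherence time. For $T<1/(65\gamma^2)$, a range of order $K^2$ in the large system limit, the misjudgment is less than one channel use.

\begin{remark}
The proof compares $R$ and $\Rb$ only on $[0,T]$. In Theorem~\ref{th:conv}, one may therefore replace $\gamma$ by the smaller number $\max_{i,j}s_{ij}(T)$, which is $O(1/K)$ under the hypotheses of \cite[Theorem 4]{hkd}. That theorem follows, with an error bound, from part (i) and from part (iv) with $\kappa=0$. For $\tau_0=K$, parts (i)--(iii) and their proofs remain valid if $\tau$ is restricted to integers.
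\end{remark}

\begin{theorem}[Large System Limit]\label{th:large}
Let $K\to\infty$ with $\gamma\le c/K$ for a constant $c\ge1$, and take $\tau_0=0$ or $\tau_0=K$. The coherence time may depend on $K$. All constants below depend on $c$ only.
\begin{itemize}
\item[(i)] We have $\tau^*-\tb^*=O(T/K^2)$ in each of the following cases:
\begin{itemize}
\item[(a)] the profile is arbitrary and $T\le K/(2c)$, which includes every fixed $T$;
\item[(b)] the profile is arbitrary, $\tau_0=K$ and $T\le6K$;
\item[(c)] $T$ is arbitrary and \eqref{eq:crit} holds on $(\tau_0,T)$.
\end{itemize}
\item[(ii)] Assume also that $N\le cK$ and $\sum_{i,j}g_{ij}\ge K/c$. There is a constant $c'$ such that, for all $T\ge c'K$, the maximizer $\tb^*$ is unique and of order $\sqrt{KT}$, and
\begin{align}
\tau^*-\tb^*=O\big(\sqrt{T/K^3}\big).
\end{align}
For every $\eta>0$, the set of $T<c'K$ with $|\tau^*-\tb^*|>\eta$ has Lebesgue measure $O(1/\eta)$.
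\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:large}.
\end{IEEEproof}

Under the assumptions of part (ii) and for $T=o(K^3)$, convergence can thus fail only if $T$ is of the order of $K$. Even in that window, the measure of the exceptional coherence times stays bounded as $K$ grows. Theorem~\ref{th:gap} shows that exceptions do occur.

\section{Examples}\label{sec:ex}
We first show that the order of \eqref{eq:point} is optimal, even for doubly regular profiles. Let $N=K$ and $\Gm=\gamma\Id_K$ with $\gamma=1/(2K)$, and let $T=6K$ and $\tau_0\in\{0,K\}$. With $t=\gamma\tau$ and $s=\gamma t/(1+t+\gamma)$, we have $R=\phi(s)$ and $\Rb=\overline\phi(s)$. Here $\phi(s)=\E\log(1+s|h|^2)$ with $h\sim\CN(0,1)$, and $\overline\phi'(s)=x^2$ with $x+sx^2=1$. Both functions are smooth on $[0,\infty)$, and
\begin{align}
\phi(s)=s-s^2+2s^3+O(s^4),\qquad\overline\phi(s)=s-s^2+\tfrac53s^3+O(s^4).
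\end{align}
As $\gamma\to0$, both $3R_\text{net}/\gamma$ and $3\Rb_\text{net}/\gamma$ converge in $C^2([0,3])$ to $(3-t)t/(1+t)$. This function has its unique maximum at $t=1$, where its logarithm has second derivative $-1$. Since $\log(\phi/\overline\phi)=s^2/3+O(s^3)$, the $t$-derivative of $\log(R_\text{net}/\Rb_\text{net})$ equals $(1+o(1))\gamma^2/12$ at $t=1+o(1)$. The first order conditions and the mean value theorem give
\begin{align}
\tau^*-\tb^*=(1+o(1))\frac{\gamma}{12}=(1+o(1))\frac{\gamma^2T}{36}.
\end{align}

Next, consider the three-cell system simulated in \cite[Section IV]{hkd}, which is not doubly regular. It has $B=K=3$, $M=2$ and $L=1$, and the largest column sum of its $B\times K$ inverse path loss matrix is $3.419$. Thus $\Gamma_c\le6.84P$. At an SNR of $0$~dB, Theorem~\ref{th:conc}(c) proves that $\Rb$ is strictly concave on $\tau\ge K$ for every backhaul capacity, in agreement with those simulations. For $C=1$ we have $\Gamma_r<\sqrt2-1$ and $\Gamma_c\le6\Gamma_r<3$, so case (b) gives strict concavity at every SNR. The error bounds of Theorem~\ref{th:conv} apply to this small system only at lower SNR, since $\gamma>1/10$ at $0$~dB and $C=1$.

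\section{Conclusion}\label{sec:concl}
For every variance profile, the deterministic equivalent determines the optimal training length up to a relative change of order $\gamma^2$ in the coherence time. This holds although the rate need not be concave and its optimizer may jump. Two questions remain open.

\subsubsection{Range of concavity}
Concavity on $\tau\ge K$ is guaranteed for $\Gamma_c\le6+4\sqrt3$, whereas our counterexample uses very large gains. The largest admissible value of $\Gamma_c$ is not known. Moreover, our concavity criteria concern $\Rb$, and we have not proved them for $R$.

\subsubsection{Strong links}
The error bounds require $\gamma\le1/10$, and we have not optimized the constants. Networks with a few dominant links probably need an approximation that treats these links exactly.

\appendices
\section{Proof of Theorem~\ref{th:de}}\label{app:de}
Define the matrices
\begin{align}
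\Zm=\begin{pmatrix}{\bf 0}&\Hm\\ \Hm\htp&{\bf 0}\end{pmatrix},\qquad\Qm=(\Id+\ii\Zm)^{-1},
\end{align}
with indices $a,b,c,d\in\{1,\dots,N+K\}$. In this appendix we write $s_{ab}=\E|Z_{ab}|^2=s_{ba}$ and $x_{N+j}=y_j$. Then \eqref{eq:fp} reads
\begin{align}\label{eq:fp2}
1=x_a+\sum_bs_{ab}x_ax_b.
\end{align}
We have $\Qm\Qm\htp=\Qm\htp\Qm=(\Id+\Zm^2)^{-1}$, which is block diagonal, and $\Qm=(\Id-\ii\Zm)(\Id+\Zm^2)^{-1}$. Therefore $\|\Qm\|\le1$ and
\begin{align}\label{eq:ward}
X_a:=Q_{aa}=\sum_b|Q_{ab}|^2=\sum_b|Q_{ba}|^2\in(0,1].
\end{align}
Put
\begin{align*}
\Dm_a=\diag(s_{ab})_b,\qquad U_a=\trace\Dm_a\Qm=\sum_bs_{ab}X_b,\qquad m_a=\E X_a,\qquad w_a=1+\E U_a\ge1.
\end{align*}

For $(c,d)$ in an off-diagonal block, let $\partial_{cd}$ be the Wirtinger derivative with respect to $Z_{cd}$, so that $\partial_{cd}Q_{ab}=-\ii Q_{ac}Q_{db}$. For smooth $f$ that is polynomially bounded together with its derivatives, Gaussian integration by parts and the Poincar\'e--Nash inequality (see \cite{hklnp}) state that
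\begin{align}\label{eq:gauss}
\E[Z_{cd}f]=s_{cd}\,\E[\partial_{dc}f],\qquad\Var f\le\E|\nabla f|^2,\quad\text{where }|\nabla f|^2=\sum_{c,d}s_{cd}|\partial_{cd}f|^2.
\end{align}
Since $\det(\Id+\Hm\Hm\htp)=\det(\Id+\ii\Zm)$, the heat equation for the Gaussian density gives, with $a=i$ and $b=N+j$,
\begin{align}\label{eq:heat}
\frac{\partial\Ic}{\partial s_{ij}}=\E\,\partial_{ba}\partial_{ab}\log\det(\Id+\ii\Zm)=\E[\partial_{ba}(\ii Q_{ba})]=\E[X_aX_b].
\end{align}
By continuity, this also holds as a one-sided derivative at zero variance. We show that $\E[X_aX_b]$ is close to $m_am_b$, and that $m_a$ is close to $x_a$.

\textit{Step 1: Moment bounds.}
We have $\partial_{cd}U_a=-\ii[\Qm\Dm_a\Qm]_{dc}$ and $\|\Qm\Dm_a\Qm\|_F^2\le\sum_bs_{ab}^2X_b\le\gamma U_a$. Also,
\begin{align*}
\partial_{cd}[\Qm\Dm_a\Qm]_{ba}=-\ii Q_{bc}[\Qm\Dm_a\Qm]_{da}-\ii[\Qm\Dm_a\Qm]_{bc}Q_{da},
\end{align*}
where column $a$ and row $b$ of $\Qm\Dm_a\Qm$ have norms at most $\gamma\sqrt{X_a}$ and $\gamma\sqrt{X_b}$. With \eqref{eq:ward}, this yields
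\begin{align}\label{eq:grad}
|\nabla Q_{ab}|^2\le\gamma X_aX_b,\qquad|\nabla U_a|^2\le\gamma^2U_a,\qquad|\nabla[\Qm\Dm_a\Qm]_{ba}|^2\le4\gamma^3X_aX_b.
\end{align}
For real $f$, let $z=\|\mathring f\|_4^2$ and $u=\||\nabla f|^2\|_2$. By \eqref{eq:gauss} and the Cauchy--Schwarz inequality, $z^2=\Var(\mathring f^2)+(\Var f)^2\le4zu+u^2$. Hence
\begin{align}\label{eq:L4}
\|\mathring f\|_4^2\le(2+\sqrt5)\,\||\nabla f|^2\|_2.
\end{align}
Applying \eqref{eq:gauss} to $X_a$ and $X_a^2$ gives $\E X_a^2\le m_a^2/(1-\gamma)$ and $\E X_a^4\le(\E X_a^2)^2/(1-4\gamma)$. Applying it to $U_a$ gives $\Var U_a\le\gamma^2(w_a-1)$, so that $\|U_a\|_2\le w_a$. Using \eqref{eq:L4}, $\gamma\le1/10$ and $w_a-1\le w_a^2/4$, we obtain
\begin{align}\label{eq:mom}
\|X_a\|_2\le1.06\,m_a,\qquad\|\mathring X_a\|_4^2\le6.1\,\gamma m_a^2,\qquad\|\mathring U_a\|_2\le\frac{\gamma w_a}2,\qquad\|\mathring U_a\|_4^2\le4.24\,\gamma^2w_a.
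\end{align}
Now let $a\ne b$. Changing the signs of row $a$ and column $a$ of $\Zm$ preserves its law and changes the signs of $Q_{ab}$ and $[\Qm\Dm_a\Qm]_{ba}$. Both variables are therefore centered, and \eqref{eq:gauss} and \eqref{eq:grad} give
\begin{align}\label{eq:off}
\E\big|Q_{ab}[\Qm\Dm_a\Qm]_{ba}\big|\le2\gamma^2\,\E[X_aX_b]\le2.25\,\gamma^2m_am_b.
\end{align}

\textit{Step 2: Covariances.}
Multiply the identity $1=X_a+\ii\sum_cZ_{ac}Q_{ca}$ by $f$ and integrate by parts:
\begin{align}
\E f=\E[X_a(1+U_a)f]+\ii\sum_cs_{ac}\E[Q_{ca}\,\partial_{ca}f].
\end{align}
For $f=1$ this gives
\begin{align}\label{eq:loop1}
1=m_aw_a+\Cov(X_a,U_a).
\end{align}
For $f=\mathring F$, where $F=\trace\Dm\Qm$ and $\Dm$ is a deterministic real diagonal matrix, it gives
\begin{align}\label{eq:loop2}
w_a\Cov(X_a,F)=-\E[X_a\mathring U_a\mathring F]-\E[\Qm\Dm\Qm\Dm_a\Qm]_{aa}.
\end{align}
Take first $F=U_b$. By \eqref{eq:ward}, $|[\Qm\Dm_b\Qm\Dm_a\Qm]_{aa}|\le\gamma^2X_a$. H\"older's inequality and \eqref{eq:mom} then show that, for all $a,b$,
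\begin{align}\label{eq:covU}
|\Cov(X_a,U_b)|\le\frac{\gamma^2m_a}{w_a}\big(1.06\cdot4.24\sqrt{w_aw_b}+1\big)\le\delta\,m_a\sqrt{\frac{w_b}{w_a}},\qquad\delta:=5.5\,\gamma^2.
\end{align}
Take next $F=X_b$ with $b\ne a$. The last expectation in \eqref{eq:loop2} is then bounded by \eqref{eq:off}, and
\begin{align*}
\E[X_a\mathring U_a\mathring X_b]=m_a\Cov(X_b,U_a)+\E[\mathring X_a\mathring U_a\mathring X_b].
\end{align*}
We bound the first term by \eqref{eq:covU} and the second by $\|\mathring X_a\|_4\|\mathring U_a\|_2\|\mathring X_b\|_4$. This leads to
\begin{align}\label{eq:covX}
|\Cov(X_a,X_b)|\le\frac{5.5\sqrt{w_a}+3.05\,w_a+2.25}{w_a}\,\gamma^2m_am_b\le2\delta\,m_am_b.
\end{align}

\textit{Step 3: Maximum principle.}
By \eqref{eq:loop1}, and \eqref{eq:covU} with $b=a$,
\begin{align}\label{eq:pert}
1=(1+\delta_a)m_a+\sum_bs_{ab}m_am_b,\qquad|\delta_a|\le\delta.
\end{align}
Let $\lambda=\max_a\max\{m_a/x_a,\,x_a/m_a\}$. Suppose that $\lambda=m_a/x_a$ for some $a$. Then $m_am_b\ge x_ax_b$ for all $b$, so \eqref{eq:pert} and \eqref{eq:fp2} give
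\begin{align*}
1\ge(1-\delta)\lambda x_a+1-x_a,
\end{align*}
that is, $\lambda\le1/(1-\delta)$. Otherwise $\lambda=x_a/m_a$ for some $a$. Then $m_am_b\le x_ax_b$ for all $b$, so $1\le(1+\delta)x_a/\lambda+1-x_a$ and $\lambda\le1+\delta$. In both cases $\lambda\le1/(1-\delta)$. Together with \eqref{eq:covX}, we find for $a\neq b$
\begin{align}
\left|\log\frac{\E[X_aX_b]}{x_ax_b}\right|\le-\log(1-2\delta)-2\log(1-\delta)\le\frac{4\delta}{1-2\delta}\le\frac{22}{0.89}\gamma^2<\epsilon.
\end{align}
The theorem follows from \eqref{eq:heat} and Lemma~\ref{lem:var}.

\section{Proof of Theorem~\ref{th:conc}}\label{app:conc}
Fix $\tau$, and let $\xv,\yv$ solve \eqref{eq:fp} for $\Sm(\tau)$. The function $t\mapsto\Phi(\Sm(t),\xv,\yv)-N\Rb(t)$ is nonnegative and vanishes at $t=\tau$. Its second derivative is therefore nonnegative there:
\begin{align}\label{eq:env}
N\Rb''(\tau)\le\sum_{i,j}s_{ij}''\,x_iy_j.
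\end{align}
Since $\gt_{ij}<1/\tau$, and $\gt_{ij}<g_{ij}$ whenever $g_{ij}>0$, we have
\begin{align}\label{eq:k}
k_i-1<\min\{K/\tau,\ \Gamma_r\}.
\end{align}
Moreover, $\sum_jp_{ij}=1-1/k_i$, so the Cauchy--Schwarz inequality gives $\alpha_i^2\le(1-1/k_i)\beta_i\le\beta_i$.

(i) By \eqref{eq:s1}, \eqref{eq:s2} and $\alpha_i\le\gamma$, we have $s_{ij}''\le2\alpha_ip_{ij}\gt_{ij}\le2\gamma s_{ij}'$. Now let $\tau\ge K$. Then $k_i\le2$, and so $\beta_i-\alpha_i^2\ge\alpha_i^2$. We also have $s_{ij}=\tau g_{ij}p_{ij}\ge\tau p_{ij}\gt_{ij}$. With $u=\tau\alpha_i$, it follows that
\begin{align}
s_{ij}''\le\frac2\tau\,u(1-u)\,p_{ij}\gt_{ij},\qquad s_{ij}'\ge(1+u)\,p_{ij}\gt_{ij}.
\end{align}
Since $(3-2\sqrt2)(1+u)-u(1-u)=(u+1-\sqrt2)^2\ge0$, we get $s_{ij}''\le\frac{6-4\sqrt2}{K}s_{ij}'$. Both claims now follow from \eqref{eq:env} and \eqref{eq:R1}.

(ii) Let $W_i=\sum_jp_{ij}\gt_{ij}^2y_j$. Two applications of the Cauchy--Schwarz inequality give
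\begin{align}
\alpha_i\sum_jp_{ij}\gt_{ij}y_j\le W_i\Big(\sum_j\frac{p_{ij}}{y_j}\Big)^{\frac12}\Big(\sum_jp_{ij}y_j\Big)^{\frac12}\le W_i\Big(1-\frac1{k_i}\Big)\chi.
\end{align}
The last step is the Kantorovich inequality. It is obtained by summing $y_j+y_{\min}y_{\max}/y_j\le y_{\min}+y_{\max}$ with weights $p_{ij}$ and using the inequality of arithmetic and geometric means. We drop the last term of \eqref{eq:s2}, which is nonpositive, and obtain from \eqref{eq:env}
\begin{align}\label{eq:curv}
N\Rb''(\tau)\le-2\sum_i\frac{x_iW_i}{k_i}\big[1-(\chi-1)(k_i-1)\big].
\end{align}
Under \eqref{eq:crit}, every bracket is positive by \eqref{eq:k}. At least one $W_i$ is positive, so $\Rb''(\tau)<0$.

In case (a), the system \eqref{eq:fp} for constant vectors $\xv,\yv$ reduces to two scalar equations, which have a positive solution by the intermediate value theorem. Uniqueness gives $\chi=1$. In general $1/(1+\Gamma_c)\le y_j\le1$, so that
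\begin{align}\label{eq:chi}
\chi-1\le\frac{(\sqrt{1+\Gamma_c}-1)^2}{2\sqrt{1+\Gamma_c}}.
\end{align}
The right-hand side increases with $\Gamma_c$. It equals $1/4$ at $\Gamma_c=3$, equals $1$ at $\Gamma_c=6+4\sqrt3$, and never exceeds $\sqrt{\Gamma_c}/2$. This proves (b), (c) and (d).

\section{Proof of Theorem~\ref{th:gap}}\label{app:gap}
We construct one finite system and then enlarge it.

\textit{Step 1: The finite system.}
Let $t_1=2$ and $t_2=2\rho_2+1$. For $b>0$ and a positive integer $q$, put
\begin{align}
J(t)=\log\Big(1+\frac{bt^2}{1+t}\Big)-\log\Big(1+\frac1{qt}\Big).
\end{align}
Uniformly on $[t_1,t_2]$, we have $J''(t)=2b/(1+t)^3+O(b^2)+O(1/q)$. Fix $b$ small and then $q$ large, so that $J''>0$ on $[t_1,t_2]$.

Take $q$ strong and $q$ weak UTs, and let $m$ be a large integer. Each strong UT has a private antenna, which receives it with $g_{ij}=m^8$ and receives no other UT. There are $m^2$ further antennas. Each of them receives every strong UT with $g_{ij}=m$ and every weak UT with $g_{ij}=\sqrt{b/q}/m$. We claim that, as $m\to\infty$ and uniformly on $[t_1,t_2]$,
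\begin{align}\label{eq:limit}
F(t):=\frac1q\Ib(\Sm(qt))=\Omega+J(t)+o(1),\qquad\Omega=8\log m-1.
\end{align}
By \eqref{eq:s}, the entries $s_p$ of the private links and $s_w$ of the weak links satisfy
\begin{align}
\frac{s_p}{m^8}\to\frac1{1+1/(qt)},\qquad m^2s_w\to\frac{bt^2}{1+t}.
\end{align}
Let $\Sm^0$ be obtained from $\Sm(qt)$ by setting the other $qm^2$ nonzero entries to zero. It is block diagonal, and $\Ib$ is additive over blocks.

Each private link forms a $1\times1$ block with $x=y$ and $x+s_px^2=1$. Thus $y\le s_p^{-1/2}=O(m^{-4})$, and by \eqref{eq:closed} the block contributes $\log s_p-1+o(1)$.

The weak links form a constant $m^2\times q$ block, with $x=1/(1+qs_wy)=1-O(m^{-2})$ and $y=1/(1+m^2s_wx)$. By \eqref{eq:var}, it contributes
\begin{align*}
m^2\psi(x)-q\log y=q\log\Big(1+\frac{bt^2}{1+t}\Big)+o(1).
\end{align*}
Finally, the removed entries are at most $m$ and lie in the columns of the strong UTs. Evaluating $\Phi(\Sm(qt),\cdot,\cdot)$ at the minimizer for $\Sm^0$ gives
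\begin{align*}
0\le\Ib(\Sm(qt))-\Ib(\Sm^0)\le qm^3s_p^{-1/2}=O(1/m).
\end{align*}
This proves \eqref{eq:limit}.

For a function $f$ on $[t_1,t_2]$, let
\begin{align*}
\Delta f(t)=\frac{t_2-t}{t_2-t_1}f(t_1)+\frac{t-t_1}{t_2-t_1}f(t_2)-f(t).
\end{align*}
By strict convexity, $\Delta J$ has a positive minimum on $[2\rho_1,2\rho_2]$. From \eqref{eq:limit} we also have $\Omega^2/F=\Omega-J+o(1)$. We can therefore fix $m$ such that
\begin{align}\label{eq:gap}
\Delta F>0\quad\text{and}\quad\Delta(1/F)<0\qquad\text{on }[2\rho_1,2\rho_2].
\end{align}

\textit{Step 2: Enlargement.}
Replace every $g_{ij}$ by an $n\times n$ block with entries $g_{ij}/n$, so that $K=2qn$. The row sums do not change. Take $L=K$, $P=1$ and a fixed $\xi>\Gamma_r$. Then \eqref{eq:realize} realizes these gains with values $v_{ij}$ that do not depend on $n$.

At training length $n\tau$, the effective profile consists of blocks with entries $s_{ij}(\tau)/n$, and the solution of \eqref{eq:fp} repeats each $x_i$ and $y_j$ exactly $n$ times. Hence $\Rb(Kt/2)$ is a fixed positive multiple of $F(t)$. Since $\gamma=O(1/n)$, Theorem~\ref{th:der} shows that $R/\Rb\to1$ uniformly. For large $n$, the strict inequalities \eqref{eq:gap} therefore hold with $F$ replaced by either $f(t)=\Rb(Kt/2)$ or $f(t)=R(Kt/2)$. We keep only such $n$. The first inequality proves (i).

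\textit{Step 3: The maximizers.}
Suppose that $Kt/2$ is a maximizer for $T=Ku/2$, where $t\in[2\rho_1,2\rho_2]$. Let $A=(u-t)f(t)>0$. For $r\in\{t_1,t_2\}$ we have $1/f(r)\ge(u-r)/A$, by optimality if $r\le u$ and trivially otherwise. The right-hand side is affine in $r$ and equals $1/f(t)$ at $r=t$. Thus $\Delta(1/f)(t)\ge0$, contrary to \eqref{eq:gap}. This proves (ii).

Consider the set of $T>\tau_0$ for which $\Rb_\text{net}$ has a maximizer at most $\rho_1K$, and the set for which it has a maximizer at least $\rho_2K$. Both are closed in $(\tau_0,\infty)$ by continuity, and they cover this interval by (ii). The first contains $\rho_1K$. The second contains all large $T$, because $\Rb$ is strictly increasing. By connectedness, the two sets intersect. After division by $K$ they do not depend on $n$, which proves (iii).

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}
(i) By Theorem~\ref{th:der}, $e^{-\epsilon}\Rb_\text{net}\le R_\text{net}\le e^\epsilon\Rb_\text{net}$ on $[\tau_0,T]$. Taking maxima gives the first claim. The second follows from it and $R_\text{net}(\tb^*)\ge e^{-\epsilon}\Rb_\text{net}(\tb^*)$.

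(ii) Let $f,h\in\{R,\Rb\}$, and let $\tau_f(t)$ be any maximizer of $(t-\tau)f(\tau)$ on $[\tau_0,t]$. We show that
\begin{align}\label{eq:compare}
\tau_f(t)\le\tau_h(t_+),\qquad t_+=\tau_0+e^{2\epsilon}(t-\tau_0),\qquad\tau_0<t\le T.
\end{align}
Suppose instead that $\tau_1=\tau_h(t_+)<\tau_2=\tau_f(t)$. Both points are admissible in both problems. Define
\begin{align}
d_f=\frac{(\tau_2-\tau_1)f(\tau_1)}{f(\tau_2)-f(\tau_1)},
\end{align}
and define $d_h$ in the same way. Optimality of $\tau_2$ gives $t-\tau_2\ge d_f$, and optimality of $\tau_1$ gives $t_+-\tau_2\le d_h$. Theorem~\ref{th:der} controls both the values and the increments of $f$ and $h$, so $d_h\le e^{2\epsilon}d_f$. Hence $t_+-\tau_2\le e^{2\epsilon}(t-\tau_2)$. On the other hand, since $\tau_2>\tau_0$,
\begin{align*}
t_+-\tau_2=e^{2\epsilon}(t-\tau_2)+(e^{2\epsilon}-1)(\tau_2-\tau_0)>e^{2\epsilon}(t-\tau_2).
\end{align*}
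This contradiction proves \eqref{eq:compare}. The choices $t=T$ and $t=T_-$ give \eqref{eq:sandwich}. For $f=h$, the argument works with any positive number in place of $\epsilon$, which proves monotonicity.

(iii) Let $F(z)$ be the larger of $\tau^*(\tau_0+z)$ and $\tb^*(\tau_0+z)$. Put $\lambda=e^{-2\epsilon}$ and $Z=T-\tau_0$. By \eqref{eq:compare}, the smaller of the two is at least $F(\lambda z)$. As $F$ is nonnegative and nondecreasing,
\begin{align}
\int_{\tau_0}^T|\tau^*-\tb^*|\,dt\le\int_0^ZF(z)\,dz-\frac1\lambda\int_0^{\lambda Z}F(z)\,dz\le\int_{\lambda Z}^ZF(z)\,dz\le2\epsilon ZF(Z).
\end{align}

(iv) Define
\begin{align}\label{eq:theta}
\theta(\tau)=\tau+\frac{\Rb(\tau)}{\Rb'(\tau)},\qquad\text{so that}\qquad\theta'=2-\frac{\Rb\,\Rb''}{(\Rb')^2}=2-(\theta-\tau)\frac{\Rb''}{\Rb'}.
\end{align}
All maximizers lie in $(0,T)$. The first order condition for $\tau^*$ is $R(\tau^*)/R'(\tau^*)\ge T-\tau^*$, with equality if $\tau^*>\tau_0$. The same holds for $\tb^*$ and $\Rb$. By Theorem~\ref{th:der}, and without any assumption on $\Rb''$,
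\begin{align}\label{eq:foc}
\begin{aligned}
&\theta(\tb^*)\ge T, &&\text{and}\quad\theta(\tb^*)=T\ \text{ if }\tb^*>\tau_0,\\
&\theta(\tau^*)\ge T_-, &&\text{and}\quad\theta(\tau^*)\le T_+\ \text{ if }\tau^*>\tau_0.
\end{aligned}
\end{align}
Let $E=\{\tau\in(\tau_0,T):\theta(\tau)\le T_+\}$. By \eqref{eq:theta} and the hypothesis, $\theta'\ge\mu>0$ on $E$. In particular, $\theta$ cannot reach the level $T_+$ from above. Hence $E$ is empty or an interval with left endpoint $\tau_0$.

If $\Rb_\text{net}$ had two maximizers, the larger would lie in $E$ and satisfy $\theta=T$. The smaller would then satisfy $\theta<T$, contrary to \eqref{eq:foc}. So $\tb^*$ is unique. Likewise, if $\tau^*\ne\tb^*$, the larger of the two lies in $E$, and $\theta'\ge\mu$ between them. By \eqref{eq:foc},
\begin{align}
\mu\,|\tau^*-\tb^*|\le\max\{T_+-T,\ T-T_-\}\le65\gamma^2(T-\tau_0).
\end{align}

\section{Proof of Theorem~\ref{th:large}}\label{app:large}
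(i) We combine Theorem~\ref{th:conv}(iv) with Theorem~\ref{th:conc}. In case (a), the choice $\kappa=2\gamma$ gives $\mu\ge2-e^{2\epsilon}$. In case (b), the choice $\kappa=(6-4\sqrt2)/K$ gives $\mu\ge2-1.72\,e^{2\epsilon}$. In case (c), we take $\kappa=0$ and $\mu=2$. Since $\epsilon\to0$, we have $\mu\ge1/4$ for large $K$ in all three cases.

(ii) We write $\gtrsim$ and $\asymp$ for one-sided and two-sided bounds up to positive constants that depend on $c$ only. Since $\Gamma_r\le c$ and $\Gamma_c\le c^2$, we have $k_i,x_i,y_j,\chi\asymp1$. Moreover,
\begin{align*}
\frac{Kg_{ij}}{K+c\tau}\le\gt_{ij}\le\frac c{K+c\tau}.
\end{align*}
There are at most $cK^2$ links and $\sum_{i,j}g_{ij}\ge K/c$. H\"older's inequality therefore gives $\sum_{i,j}\gt_{ij}^{\,r}\asymp K^2/(K+\tau)^r$ for $r=2,3$. By \eqref{eq:R1} and integration, for all $\tau>0$,
\begin{align}\label{eq:orders}
N\Rb'\asymp\frac{K^2}{(K+\tau)^2},\qquad N\Rb\asymp\frac{K\tau}{K+\tau},\qquad\theta\asymp\frac{\tau(K+\tau)}K.
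\end{align}
By \eqref{eq:k}, there is a constant $c_1\ge1$ such that the brackets in \eqref{eq:curv} are at least $1/2$ for $\tau\ge c_1K$. In this range $-N\Rb''\gtrsim K^2/\tau^3$, and \eqref{eq:theta} and \eqref{eq:orders} yield
\begin{align}\label{eq:slope}
\theta'(\tau)\gtrsim\tau/K.
\end{align}
By \eqref{eq:foc}, $\theta\ge T_-\ge T/2$ at every maximizer. If $T\ge c'K$ with $c'$ large enough, \eqref{eq:orders} thus forces $\tau^*,\tb^*>c_1K\ge\tau_0$. Then $\theta(\tb^*)=T$ and $\theta(\tau^*)\in[T_-,T_+]$. It follows from \eqref{eq:slope} that $\tb^*$ is unique, and from \eqref{eq:orders} that $\tau^*,\tb^*\asymp\sqrt{KT}$. The mean value theorem now gives
\begin{align}
|\tau^*-\tb^*|=O\Big(\frac{\gamma^2T}{\sqrt{T/K}}\Big)=O\big(\sqrt{T/K^3}\big).
\end{align}
Finally, Theorem~\ref{th:conv}(iii) shows that $\int_{\tau_0}^{c'K}|\tau^*-\tb^*|\,dt\le50(cc')^2$. The last claim follows from Markov's inequality.

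\end{document}
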